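# A Short Hardness Proof for Disconnected Perfect Matching in $H$-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucke, Paulusma and Ries proved that Disconnected Perfect Matching is NP-complete for $(4P_7,P_{23})$-free graphs. We give a short proof of this theorem. The reduction uses three paths of length 3 for each clause, and it gives NP-completeness even for $3P_3$-free graphs, and hence for $P_{11}$-free graphs. The best previous bound was $P_{14}$. A small change to the gadget shows that Matching Cut is NP-complete for $3P_4$-free graphs. We also give short proofs of the polynomial-time results of the same authors for Perfect Matching Cut.

## 1 Introduction

Let $G$ be a connected graph. An *edge cut* of $G$ is the set of edges between the two classes of a partition of $V(G)$ into two non-empty sets. A *matching cut* is an edge cut in which no two edges share a vertex. We study three decision problems.

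- **Matching Cut** asks whether $G$ has a matching cut.
- **Disconnected Perfect Matching** asks whether some perfect matching of $G$ contains a matching cut.
- **Perfect Matching Cut** asks whether some perfect matching of $G$ is a matching cut.

All three are NP-complete [1, 2, 6]. This has led to their study on *$H$-free* graphs, that is, graphs with no induced copy of a fixed graph $H$. We consider the case where $H$ is a disjoint union of paths. Our notation is explained in Section 2.

### 1.1 Known Results

Feghali [3] showed that Matching Cut is NP-complete for $P_r$-free graphs for some constant $r$. He used a few large cliques to prevent long induced paths. Lucke, Paulusma and Ries [12] refined his construction to obtain hardness for $(4P_5,P_{19})$-free graphs.

Their main theorem, which addresses a question of Bouquet and Picouleau [1], is that *Disconnected Perfect Matching is NP-complete for $(4P_7,P_{23})$-free graphs*. Its proof uses 16 vertices per variable, 18 vertices per clause and three large cliques. The journal version [13] improves the two classes to $(3P_5,P_{15})$-free and $(3P_7,P_{19})$-free graphs, respectively.

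The simplest earlier proof that we know is due to Le and Le [9]. They proved all three problems NP-complete for $(3P_6,2P_7,P_{14})$-free graphs by one reduction, with two large cliques and a 14-vertex clause gadget built from the cube. Lucke, Marchand and Olbrich [10] proved that finding a *minimum* matching cut is NP-hard for $3P_3$-free graphs.

On the positive side, for every $s\ge0$, Disconnected Perfect Matching is polynomial-time solvable for $(sP_2+P_6)$-free graphs [14]. The same holds for Matching Cut on $(sP_3+P_8)$-free and $(sP_3+P_4+P_6)$-free graphs [10, 11], and for Perfect Matching Cut on $(sP_4+P_6)$-free graphs [12].

### 1.2 New Results

Our main result is the following.

**Theorem 1.** *Disconnected Perfect Matching is NP-complete for $3P_3$-free graphs.*

Each of $4P_7$, $P_{23}$, $3P_6$, $2P_7$ and $P_{11}$ contains an induced $3P_3$. Hence Theorem 1 implies the main theorem of [12] and its improvements in [9, 13], and it lowers the bound on the path from $P_{14}$ to $P_{11}$.

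We keep the skeleton of the reduction of Le and Le [9]: two large cliques, one clique per variable, and a clause vertex that allows at most one true variable. The new step is how we force at least one true variable. Earlier gadgets do this through the cut, and must then ensure that the cut extends to a perfect matching. We let the perfect matching do it. This needs only one vertex of degree 3, which replaces the seven vertices of the cube in [9]. No gadget colourings have to be analysed, and no induced paths have to be counted.

A variant of the gadget strengthens the results of [12, 13] for Matching Cut.

**Theorem 2.** *Matching Cut is NP-complete for $3P_4$-free graphs, and hence for $(4P_5,P_{19})$-free and $(3P_5,P_{14})$-free graphs.*

We prove both theorems in Section 3. In Section 4, which is independent of Section 3, we reprove the polynomial-time results of [12] without their system of eleven propagation rules.

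**Theorem 3** ([12]). *Perfect Matching Cut is polynomial-time solvable for*

1. *graphs of radius at most 2;*
2. *$P_6$-free graphs; and*
3. *$(H+P_4)$-free graphs, whenever it is so for $H$-free graphs.*

The one remaining new result of [12], hardness of Matching Cut when the H-shaped tree is forbidden, follows directly from an operation of Moshi [16]. We have nothing to add to it.

Combining our theorems with Section 1.1 gives the following summary, in which $H\subseteq_i G$ means that $H$ is an induced subgraph of $G$.

**Corollary 4.** *Let $H$ be a disjoint union of paths and let $s\geq 0$. On $H$-free graphs,*

- *Disconnected Perfect Matching is polynomial-time solvable if $H\subseteq_i sP_2+P_6$, and NP-complete if $H\supseteq_i 3P_3$;*
- *Matching Cut is polynomial-time solvable if $H\subseteq_i sP_3+P_8$ or $sP_3+P_4+P_6$, and NP-complete if $H\supseteq_i 3P_4$ or $2P_7$;*
- *Perfect Matching Cut is polynomial-time solvable if $H\subseteq_i sP_4+P_6$, and NP-complete if $H\supseteq_i 3P_6$, $2P_7$ or $P_{14}$.*

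## 2 Preliminaries

Graphs are finite and simple. We write $P_r$ and $C_r$ for the path and cycle on $r$ vertices, and $K_{s,t}$ for the complete bipartite graph with classes of sizes $s$ and $t$. The disjoint union of $G$ and $H$ is $G+H$, and that of $s$ copies of $G$ is $sG$. A graph is *$(H_1,\dots,H_p)$-free* if it is $H_i$-free for every $i$. The set $N[A]$ consists of the vertices of $A$ and all their neighbours, and $A$ is *dominating* if $N[A]=V(G)$. A graph has *radius at most 2* if $N[u]$ is dominating for some vertex $u$.

As in [12], we describe cuts by colouring every vertex red or blue. An edge is *bichromatic* if its ends have different colours. A set of vertices is *monochromatic* if they all have the same colour. A colouring is

- *valid* if both colours occur and the bichromatic edges form a matching;
- *perfect-extendable* if it is valid and some perfect matching contains all bichromatic edges;
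- *perfect* if the bichromatic edges form a perfect matching.

By definition, Matching Cut, Disconnected Perfect Matching and Perfect Matching Cut ask for a valid, a perfect-extendable and a perfect colouring, respectively. All three clearly belong to NP. The following observation is standard and immediate.

**Observation 5.** *In a valid colouring, a vertex with two neighbours of the same colour has that colour. In particular, every clique of size at least 3 is monochromatic.*

An instance of **Positive 1-in-3 SAT** consists of variables and clauses, where each clause is a set of three variables. A *solution* is a truth assignment that makes exactly one variable of each clause true.

**Theorem 6.** *Positive 1-in-3 SAT is NP-complete [4, 17]. It remains so if every variable occurs in exactly three clauses [5, 15].*

The second statement is needed only for Theorem 2.

## 3 Our NP-Completeness Results

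**Proof of Theorem 1.** Take an instance of Positive 1-in-3 SAT. We may assume that it has at least three clauses and that every variable occurs in a clause. We build a connected graph $G$ in polynomial time (see Figure 1).

- For each clause $c$, take two vertices $b_c$ and $u_c$. For each of the three variables $x\in c$, join them by a path $b_c\,q_c^x\,r_c^x\,u_c$. These eight vertices form the *gadget* of $c$.
- Make the set $B$ of all vertices $b_c$ a clique, and the set $R$ of all vertices $r_c^x$ a clique.
- For each variable $x$, make $Q_x=\{q_c^x : x\in c\}$ a clique.

```
      q^x --- r^x                   q^x --- r^x --- u^x
     /           \                 /                   \
    b-- q^y - r^y --u             b ------------------- q^y
     \           /                 \                   /
      q^z --- r^z                   q^z --- r^z --- u^z
```

*Figure 1. The gadget of $c=\{x,y,z\}$ for Theorem 1 (left) and Theorem 2 (right). The index $c$ and the clique edges are omitted.*

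First suppose that $G$ has a valid colouring whose bichromatic edges lie in a perfect matching $M$. By Observation 5, each of $R$ and $B$ is monochromatic. Every other vertex has at least two neighbours in $R\cup B$. So if $R$ and $B$ had the same colour, then all of $G$ would have that colour. Hence we may assume that $R$ is red and $B$ is blue.

Each $q_c^x$ now has its one bichromatic edge going to $r_c^x$ or to $b_c$. Thus each $Q_x$ is monochromatic. Set $x$ true if $Q_x$ is red, and false otherwise. Let $c$ be a clause.

- The blue vertex $b_c$ has at most one red neighbour. So at most one variable of $c$ is true.
- The matching $M$ contains $u_cr_c^x$ for some $x\in c$. Then $r_c^xq_c^x$ is not in $M$, so it is not bichromatic. Hence $q_c^x$ is red, and $x$ is true.

The assignment is therefore a solution.

Conversely, take a solution. Colour $R$, all vertices $u_c$ and the cliques $Q_x$ of the true variables red. Colour all other vertices blue. Every bichromatic edge lies in a gadget. If $c=\{x,y,z\}$ and $x$ is true, then the bichromatic edges in the gadget of $c$ are
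$$b_cq_c^x,\qquad q_c^yr_c^y,\qquad q_c^zr_c^z.$$
Together with $r_c^xu_c$ they form a perfect matching of the gadget. As the gadgets partition $V(G)$, the colouring is perfect-extendable.

Finally, suppose that $G$ has an induced $3P_3$. Each of the cliques $R$ and $B$ meets at most one of its three paths, so one path lies in $G-(R\cup B)$. This is impossible, because $G-(R\cup B)$ is a disjoint union of cliques. ∎

For Matching Cut there is no perfect matching to work with, so the cut itself must force a true variable. We use two vertices of degree 2 for this, similar to the auxiliary vertices in [12].

**Proof of Theorem 2.** Take an instance of Positive 1-in-3 SAT in which every variable occurs in exactly three clauses. Its incidence graph is bipartite and 3-regular, so it has a perfect matching, which can be found in polynomial time. We can therefore write each clause as $c=(x,y,z)$ such that every variable is the *middle* variable $y$ of exactly one clause.

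Build $G$ as before, with one change in the gadget of each clause $c=(x,y,z)$:

- delete $u_c$ and $r_c^y$, and add the paths $r_c^x\,u_c^x\,q_c^y$ and $r_c^z\,u_c^z\,q_c^y$, where $u_c^x$ and $u_c^z$ are new vertices.

First suppose that $G$ has a valid colouring. The cliques $R$, $B$ and $Q_x$ have size at least 3, so each is monochromatic. Every variable has an occurrence that is not in the middle, so every $Q_x$ contains a vertex with neighbours in both $R$ and $B$. If $R$ and $B$ had the same colour, then by Observation 5 so would every $Q_x$, and then every $u_c^x$ and $u_c^z$. Hence we may assume that $R$ is red and $B$ is blue.

Set $x$ true if and only if $Q_x$ is red, and let $c=(x,y,z)$ be a clause. As before, $b_c$ allows at most one true variable in $c$. Suppose that all three are false. Then $r_c^x$ has the blue neighbour $q_c^x$, so $u_c^x$ is red. Likewise $u_c^z$ is red. Now the blue vertex $q_c^y$ has two red neighbours, a contradiction. So the assignment is a solution.

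Conversely, take a solution, and colour $R$, $B$ and the cliques $Q_x$ as in the previous proof. Colour $u_c^x$ blue if $x$ is true and red otherwise, and do the same for $u_c^z$. Every bichromatic edge lies in a gadget. In the gadget of $c=(x,y,z)$ these edges are

- $b_cq_c^y,\ q_c^xr_c^x,\ q_c^zr_c^z$ if $y$ is true;
- $b_cq_c^x,\ r_c^xu_c^x,\ q_c^yu_c^z,\ q_c^zr_c^z$ if $x$ is true, and symmetrically if $z$ is true.

In each case they form a matching, so the colouring is valid.

Finally, every component of $G-(R\cup B)$ is a triangle with two pendant vertices attached to the same vertex. This graph is $P_4$-free. As $R$ and $B$ are cliques, $G$ is $3P_4$-free. ∎

## 4 Our Polynomial Results

Let $G$ be a connected graph on $n\geq 2$ vertices. In a perfect colouring, the *partner* of a vertex is its unique neighbour of the other colour. Given a colouring of a non-empty set $D\subseteq V(G)$, an *extension* is a perfect colouring of $G$ that agrees with it on $D$. We use two known structural results and two standard facts.

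**Theorem 7** ([18]). *The complement of a connected $P_4$-free graph on at least two vertices is disconnected. So the graph has a spanning complete bipartite subgraph, which can be found in polynomial time.*

**Theorem 8** ([7]). *In a connected $P_6$-free graph on at least two vertices, one can find in polynomial time a dominating induced $C_6$ or a dominating, not necessarily induced, complete bipartite subgraph.*

**Observation 9.** *In a valid colouring, the following subgraphs are monochromatic:*

1. *every $K_{s,t}$ with $s\ge2$ and $t\ge3$;*
2. *every connected subgraph $F$ in which each vertex has a red neighbour outside $F$.*

**Proof.** For 1, two vertices in the class of size $t$ have the same colour. By Observation 5, this colour passes to the other class, and then back to the whole first class. For 2, the blue end of a bichromatic edge of $F$ would have two red neighbours. ∎

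Call a component $F$ of $G-D$ *rigid* if we have found a colouring $\varphi_F$ of $F$ such that every extension agrees on $F$ either with $\varphi_F$ or with $\varphi_F$ with the colours swapped. In particular, $F$ is rigid if we know that it is monochromatic in every extension.

The use of 2-SAT in the next lemma follows [8, 12]. Related counts of bichromatic edges appear in [10, 12].

**Lemma 10.** *If all components of $G-D$ are rigid, then we can decide in polynomial time whether an extension exists.*

**Proof.** For each component $F$, take a Boolean variable that selects $\varphi_F$ or its swap. Call an assignment *good* if each vertex outside $D$ lies on exactly one bichromatic edge and each vertex of $D$ lies on at most one. Every extension comes from a good assignment.

The condition at a vertex outside $D$ involves only one variable. The condition at a vertex of $D$ is a condition on each pair of its edges, and a pair involves at most two variables. So 2-SAT finds a good assignment if there is one.

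Let $e_F$ be the number of bichromatic edges inside $F$, which a swap does not change. In every good assignment, exactly $|V(F)|-e_F$ bichromatic edges have an end in $F$. The bichromatic edges inside $D$ are fixed. Hence all good assignments give matchings of the same size. Either all of these matchings are perfect or none is, so it suffices to test one. ∎

The case distinction in the next proof is taken from [12], and its two forcing steps correspond to rules R6 and R7 there.

**Lemma 11.** *If $G-D$ is $P_4$-free, then we can decide in polynomial time whether an extension exists.*

**Proof.** For each component $F$ of $G-D$, we show that $F$ is rigid or we determine the colour of one of its vertices. In the latter event we add that vertex to $D$ and start again. After at most $n$ rounds, Lemma 10 applies.

A single vertex is rigid. Otherwise, by Theorem 7, $F$ has a spanning $K_{s,t}$ with $1\le s\le t$. If $s\ge2$ and $t\ge3$, then $F$ is rigid by Observation 9. Two cases remain.

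*Case 1: $s=1$.* Let $v\in V(F)$ be adjacent to all other vertices of $F$, and let $w\neq v$ be a vertex of $F$. Since triangles are monochromatic, the partner of $w$ is $v$ or lies in $D$. So if $w$ has no neighbour in $D$, then its colour differs from that of $v$. If $w$ has neighbours of both colours in $D$, then it has the colour of $v$. If every $w$ is of one of these two kinds, then $F$ is rigid.

Otherwise some $w$ has neighbours in $D$ of exactly one colour, say red. Then $v$ is blue in every extension. Indeed, if $v$ were red, then $w$ would be red by Observation 5 and would have no partner.

*Case 2: $s=t=2$.* As $G$ is connected, some $w\in V(F)$ has a neighbour in $D$, say a red one. If every vertex of $F$ has a red neighbour in $D$, then $F$ is rigid by Observation 9.

Otherwise $w$ is red in every extension. Indeed, if $w$ were blue, then its partner would be in $D$. Its two neighbours on the spanning 4-cycle would be blue, and hence so would the fourth vertex. A vertex of $F$ with no red neighbour in $D$ would then have no partner. ∎

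**Proof of Theorem 3.** For any set $A$, the colours and partners of the vertices of $A$ determine the colours on $N[A]$. So there are at most $(2n)^{|A|}$ colourings of $N[A]$ to consider.

*Part 1.* Let $N[u]$ be dominating. We may assume that $u$ is red, and we try each neighbour $v$ as its partner. Then $N[u]\setminus\{v\}$ must be red and $N[v]\setminus\{u\}$ must be blue. We discard $v$ if these sets meet. Every vertex outside $D=N[u]\cup N[v]$ has a red neighbour in $N[u]\setminus\{v\}$. By Observation 9, all components of $G-D$ are rigid, and Lemma 10 applies.

*Part 2.* Let $A$ be the vertex set of the dominating subgraph given by Theorem 8. If $|A|\le6$, then we try all of the at most $(2n)^6$ relevant colourings of $N[A]=V(G)$. If the subgraph is a star, then Part 1 applies. Otherwise it is a $K_{s,t}$ with $s\ge2$ and $t\ge3$, so we may assume that $D=A$ is red. By Observation 9, all components of $G-D$ are rigid, and Lemma 10 applies.

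*Part 3.* If $G$ is $H$-free, then we use the given algorithm. Otherwise let $A$ induce a copy of $H$, and put $D=N[A]$. Then $G-D$ is $P_4$-free. We apply Lemma 11 to each of the at most $(2n)^{|V(H)|}$ relevant colourings of $D$. ∎

## 5 Conclusions

Lucke, Paulusma and Ries [12] asked whether the three problems behave differently on $H$-free graphs for some $H$. Unless P = NP, Corollary 4 shows that every two of them do. For $H=3P_3$, only Disconnected Perfect Matching is NP-complete. For $H=3P_4$, Matching Cut is NP-complete and Perfect Matching Cut is polynomial-time solvable. This also shows that our reductions, unlike that of [9], cannot cover Perfect Matching Cut as well.

By Theorem 2 and [10], Matching Cut on $sP_4$-free graphs is polynomial-time solvable for $s\le2$ and NP-complete for $s\ge3$. The corresponding classification of Disconnected Perfect Matching on $sP_3$-free graphs lacks only one case: what is its complexity for $2P_3$-free graphs? For $P_r$-free graphs, the cases $7\le r\le10$ of this problem remain open.
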